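\documentclass[12pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
\Large\bf The $\Phi^3$ matricial QFT model admits a reflection positive
two-point function precisely for monotone density of states
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Grosse, Sako and Wulkenhaar found that the planar 2-point function of the
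renormalised Kontsevich model is reflection positive for linearly spaced
eigenvalues in $D=4$ and $D=6$. We determine all reflection positive solutions of
the underlying Schwinger-Dyson equation, for an arbitrary spectrum of the external
matrix, an arbitrary complex coupling constant $\lambda\neq0$, and without any
ansatz. They exist if and only if $\lambda$ is real and the density of states $r$
of the squared external matrix is non-decreasing with
$\int r(T)T^{-2}dT<\infty$. For linearly spaced eigenvalues this is the window
$4\leq D<8$ of real dimensions. The K\"all\'en-Lehmann measure is given by a
manifestly positive formula. Exactly one normalised solution is positive below an
explicit critical coupling, and none above it. We also show that no non-trivial
combination of the topological sectors of a higher Schwinger function is a
connected function of any translation invariant reflection positive theory.
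\end{abstract}

\section{Introduction}

Kontsevich's matrix model \cite{Kon} couples a cubic potential to a positive
external matrix $E$. In the notation of quantum field theory its action is
\begin{align}
S[\Phi]=V\,\mathrm{tr}\Big(E\Phi^2+\frac{\lambda}{3}\Phi^3\Big)
+\text{counterterms}.
\end{align}
Grosse and Steinacker \cite{GS} interpreted it as a scalar field on noncommutative
Moyal space and renormalised it in dimensions $D\in\{2,4,6\}$. For large matrices
and large $V$ the model is governed by one non-linear Schwinger-Dyson equation, of
a type solved by Makeenko and Semenoff \cite{MS}. The matrix $E$ enters this
equation only through the distribution $r$ of the eigenvalues of $4E^2$. In units
of the renormalised mass, $r$ is a measure on $[1,\infty[$. We call it the
\emph{density of states}.

Grosse, Sako and Wulkenhaar \cite{GSW2,GSW} took the Schwinger-Dyson equations as
the definition of the model and computed all planar correlation functions. A
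construction of Grosse and Wulkenhaar \cite{GW13} turns these into Schwinger
functions on $\R^D$, for which one can ask about reflection positivity \cite{OS}.
The main theorem of \cite{GSW} gives an affirmative answer for the 2-point function
in two cases: linearly spaced eigenvalues in $D=4$ and in $D=6$, for the
perturbative branch of the Makeenko-Semenoff solution with real $\lambda$. For
$D=2$ the answer is negative. The method is to evaluate all integrals in closed
form. The sign of the resulting density on the mass shell is then examined at the
edge and at the centre of the shell, and illustrated by plots. The exact solution
has since been extended to all genera \cite{GHW}. As far as we know, these three
cases have remained the only ones in which positivity of the 2-point function is
decided; see \cite[Remark 3.5]{Hock} and, for a survey of the programme,
\cite{GW18}.

This leaves open which property of the spectrum is responsible for positivity. It
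also leaves open whether other solutions of the non-linear equation are positive,
for instance beyond the critical coupling where the perturbative branch ends. Our
main result answers both questions. The terms are defined in
sec.~\ref{sec:setup}. As in \cite{GSW}, reflection positivity of a 2-point function
means an unsubtracted K\"all\'en-Lehmann representation with positive measure.

\begin{thm}\label{thm:main}
Let $r\neq0$ be a positive measure of polynomial growth on $[1,\infty[$, and let
$\lambda\in\CC\setminus\{0\}$.
\begin{enumerate}
\item[(i)] The renormalised Schwinger-Dyson equation has a solution with
reflection positive 2-point function if and only if $\lambda$ is real and $r$ has
a non-decreasing density with $\int_1^\infty r(T)\,T^{-2}\,dT<\infty$.
\item[(ii)] In this case let $r'\geq0$ be the distributional derivative of $r$,
where $r(T):=0$ for $T<1$. The reflection positive 2-point functions of the model
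are, in momentum space, exactly the functions
\begin{align}
&\frac1\pi\int_{-a}^{a}\frac{ds}{1+s+p^2}
\bigg(\frac{\rho_0}{\sqrt{a^2-s^2}}
+\lambda^2\int\frac{r'(dT)\,\sqrt{a^2-s^2}}{\sqrt{T-a^2}\,(T-s^2)}\bigg)
\nonumber\\*
&\qquad+\lambda^2\int\frac{r'(dT)}{\sqrt T\,(1+\sqrt T+p^2)}
\label{KL}
\end{align}
with $0\leq a<1$ and $\rho_0\geq0$. For $a=0$ the first line means
$\rho_0/(1+p^2)$.
\item[(iii)] Each of the two sets of normalisation conditions used in \cite{GSW}
for $D=4$ and $D=6$ is satisfied by exactly one of these functions if
$|\lambda|<\lambda_c$, and by none if $|\lambda|>\lambda_c$. The number
$\lambda_c$ is given in \eqref{lambdac}.
\end{enumerate}
\end{thm}

The two lines of \eqref{KL} are the fuzzy mass shell and the scattering part of
\cite{GSW}. Every term is non-negative. The scattering part is the derivative of
the density of states, which explains the wrong sign in $D=2$. For linearly spaced
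eigenvalues and real $D>0$, condition (i) on $r$ holds precisely for
\[
4\leq D<8 .
\]
In $D=4$ and $D=6$ the solutions of \cite{GSW} are the only normalised positive
ones, and there is none beyond their critical couplings. Moreover, for $D\geq4$
the interaction preserves reflection positivity of the propagator for \emph{every}
renormalisable kinetic term (Corollary~\ref{cor:e}).

The proof of necessity rests on the two roots of a quadratic equation. This is the
familiar mechanism behind linear loop equations and one-cut lemmas \cite{MS,Eyn},
and the uniformising variable $\zeta$ below is the one used in \cite{GHW}. The new
point is that reflection positivity forces the one-cut structure, and that the
2-point function is then a Stieltjes function of $\zeta$ as well.

The paper \cite{GSW} also asks whether the higher Schwinger functions are
reflection positive. To our recollection Wulkenhaar has argued in lectures for a
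negative answer, pointing to the $(2{+}2{+}2)$-point function. In
sec.~\ref{sec:higher} we prove a statement about each of these functions
separately: the singularity at the lower edge of the mass shell prevents it from
being a connected function of \emph{any} translation invariant reflection positive
theory. This remains true if its topological sectors are reweighted at will.

\section{The setup}\label{sec:setup}

\subsection{Integral equation and renormalisation}

We set the renormalised mass to $1$ and write $\lambda$ for the dimensionless
renormalised coupling constant. The spectrum of $E$ is described by an increasing
function $e$ with $e(0)=0$, and a continuous matrix index $x\geq0$ is traded for
$X=(1+2e(x))^2$. The planar 1-point function is $(W(X)-\sqrt X)/(2\lambda)$, and
the diagonal planar 2-point function is $2W'(X)$. With a cut-off $\Xi$, the
function $W$ satisfies \cite[sec.~3.2]{GSW}
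\begin{align}
W(X)^2+2\lambda\nu W(X)+\int_{[1,\Xi]}\rho(dT)\,W[X,T]-\frac XZ=\text{const}.
\label{SDcut}
\end{align}
Here $W[X,T]:=\frac{W(X)-W(T)}{X-T}$, the numbers $\nu,Z$ are renormalisation
constants, and $\rho:=\lambda^2r$. In dimension $D$ the measure $r$ is the image
of $8y^{D/2-1}dy/\Gamma(\frac D2)$ under $y\mapsto T=(1+2e(y))^2$. Its density is
\begin{align}
r(T)=\frac{2\,y^{D/2-1}}{\Gamma(\frac D2)\,(1+2e(y))\,e'(y)} .
\label{re}
\end{align}
This makes sense for all real $D>0$. More generally, we allow any positive measure
$r\neq0$ on $[1,\infty[$ with $\int r(dT)\,T^{-n}<\infty$ for some
$n\in\mathbb N$.

To remove the cut-off, insert
\[
W[X,T]=\frac{X^n}{T^n}W[X,T]+(W(T)-W(X))\sum_{j=0}^{n-1}\frac{X^j}{T^{j+1}}
\]
into \eqref{SDcut}. All divergent integrals and all renormalisation constants then
become coefficients of two polynomials $P_0,Q_0$, and the equation reads
\begin{align}
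W(X)^2+X^n\int\frac{\rho(dT)}{T^n}\,W[X,T]=P_0(X)W(X)+Q_0(X),\qquad X\geq1.
\label{SD}
\end{align}

\begin{defn}
A \emph{solution} of the renormalised Schwinger-Dyson equation is a complex-valued
function $W\in C^2([1,\infty[)$ with bounded derivative which satisfies
\eqref{SD}, integrated over $[1,\infty[$, for some complex polynomials $P_0,Q_0$.
\end{defn}

This notion does not depend on the admissible $n$, and adding a constant to a
solution gives a solution. The counterterms of \cite{GSW} correspond to
\begin{align}
n=2,\qquad P_0(X)=\alpha+X\int\frac{\rho(dT)}{T^2},\qquad Q_0(X)=\beta X+\gamma .
\label{minimal}
\end{align}
We prove existence within the class \eqref{minimal}, and we prove non-existence
and uniqueness for arbitrary polynomials.

\subsection{Reflection positivity and Stieltjes functions}

Put
\begin{align}
G(z):=2W'(z^2),\qquad z\geq1 .
\end{align}
On Moyal space $e(x)=x$ and $x=p^2/2$. Up to a positive factor, the Schwinger
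2-point function is therefore the Fourier transform of $G(1+p^2)$. By
\cite[Prop.~3]{GW13} it comes from a positive Wightman function if and only if
$u\mapsto G(1+u)$ is a Stieltjes function. This condition does not refer to the
dimension of space-time.

\begin{defn}
A solution is \emph{positive}, or has a \emph{reflection positive 2-point
function}, if there is a positive measure $\varrho\neq0$ on $[0,\infty[$ with
\begin{align}
G(z)=\int\frac{\varrho(dt)}{t+z-1},\qquad z>1 .
\label{St}
\end{align}
\end{defn}

Let $\CC_\pm$ be the open upper and lower half-planes. We use the following
classical criterion \cite[ch.~7]{SSV}.
\begin{itemize}
\item[(S)] A function $f\geq0$ on $]0,\infty[$ with $f(\infty)=0$ has the form
$f(u)=\int_{[0,\infty[}\frac{h(ds)}{u+s}$ with a positive measure $h$ if and only
if it extends holomorphically to $\CC\setminus{]{-}\infty,0]}$ with $\Im f\leq0$
on $\CC_+$.
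\end{itemize}

\section{Positive solutions of the Schwinger-Dyson equation}

\subsection{The Makeenko-Semenoff family}

For $0\leq a\leq1$ we write
\begin{align}
\zeta=\sqrt{X-a^2}=\sqrt{z-a}\,\sqrt{z+a},\qquad
\sigma=\sqrt{T-a^2},\qquad b=\sqrt{1-a^2}.
\end{align}
The parameter $c$ of \cite{GSW} is $-a^2$. The next proposition is the known
solution \cite{MS,GSW2,GSW}, in a form which needs no cut-off.

\begin{prop}\label{prop:MS}
Let $\lambda\in\R\setminus\{0\}$, $\int r(dT)T^{-2}<\infty$, $0\leq a<1$ and
$\rho_0\in\R$. Every $W$ with
\begin{align}
2W'(X)=H(\zeta):=\frac{\rho_0}{\zeta}
+\frac12\int\rho(dT)\,\frac{\zeta+2\sigma}{\sigma^3(\zeta+\sigma)^2}
\label{MS}
\end{align}
is a solution with counterterms of the form \eqref{minimal}.
\end{prop}

\begin{proof}
Let $\rho_\Xi$ be the restriction of $\rho$ to $[1,\Xi]$. Put
\[
W_\Xi=A\zeta+C+Y,\qquad
Y=\frac12\int\frac{\rho_\Xi(dT)}{\sigma(\zeta+\sigma)},\qquad
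A=\rho_0+\frac12\int\frac{\rho_\Xi(dT)}{\sigma^3},
\]
with $C$ fixed by $W_\Xi(1)=W(1)$. Then
\[
\int\rho_\Xi(dT)\,W_\Xi[X,T]=A\int\frac{\rho_\Xi(dT)}{\zeta+\sigma}
-\frac12\iint\frac{\rho_\Xi(dT)\,\rho_\Xi(dT')}
{\sigma'(\sigma+\sigma')(\zeta+\sigma)(\zeta+\sigma')} .
\]
The first term is $\text{const}-2A\zeta Y$. After symmetrisation in $T,T'$ the
second is $-Y^2$. Hence $W_\Xi$ solves \eqref{SDcut} with $Z^{-1}=A^2$ and
$\lambda\nu=-C$. It therefore solves \eqref{SD}, \eqref{minimal} for the measure
$\rho_\Xi$, with some constants $\alpha_\Xi,\beta_\Xi,\gamma_\Xi$.

The function $2W_\Xi'$ is \eqref{MS} with $\rho_\Xi$ in place of $\rho$. It is
bounded by $|\rho_0|/b+\int\rho(dT)\sigma^{-4}$ and converges to $2W'$. By
dominated convergence the left side of \eqref{SD} converges, so
$\alpha_\Xi W_\Xi+\beta_\Xi X+\gamma_\Xi$ converges pointwise. The functions
$W,X,1$ are linearly independent because $H$ is not constant. Evaluation at three
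suitable points shows that $\alpha_\Xi,\beta_\Xi,\gamma_\Xi$ converge.
\end{proof}

The rest of this section proves the following theorem, which contains parts (i)
and (ii) of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:class}
Let $\lambda\in\CC\setminus\{0\}$. A function $W$ is a positive solution if and
only if $\lambda$ is real, $r$ has a non-decreasing density with
$\int r(T)T^{-2}dT<\infty$, and $W$ satisfies \eqref{MS} for some $0\leq a<1$ and
$\rho_0\geq0$. In this case $G(1+p^2)$ equals \eqref{KL}.
\end{thm}

\subsection{The conditions are sufficient}

Let $\rho=\lambda^2r$ have a non-decreasing density $\rho(T)=\rho'([1,T])$. Since
\[
-\frac{d}{dT}\,\frac1{\sigma(\zeta+\sigma)}
=\frac{\zeta+2\sigma}{2\sigma^3(\zeta+\sigma)^2},
\]
Tonelli's theorem turns \eqref{MS} into
\begin{align}
H(\zeta)=\frac{\rho_0}{\zeta}+\int\frac{\rho'(dT)}{\sigma(\zeta+\sigma)} .
\label{H}
\end{align}
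For $a=0$ this is already \eqref{KL}. For $a>0$ we use
\begin{align}
\frac1\zeta&=\frac1\pi\int_{-a}^a\frac{ds}{\sqrt{a^2-s^2}\,(z+s)},
\label{arcsine}\\
\frac1{\sigma(\zeta+\sigma)}&=\frac1{\sqrt T\,(z+\sqrt T)}
+\frac1\pi\int_{-a}^a\frac{ds\;\sqrt{a^2-s^2}}{\sigma\,(T-s^2)\,(z+s)} .
\label{block}
\end{align}
The first identity is the Stieltjes transform of the arcsine law. To see the
second, note that its left side is meromorphic in $z\in\CC\setminus[-a,a]$,
bounded near the cut and zero at infinity. Its only pole is $z=-\sqrt T$, with
residue $\zeta/(\sigma z)=1/\sqrt T$. At $z=-s+\ii0$ we have
$\zeta=\ii\sqrt{a^2-s^2}$, so its imaginary part there is
$-\sqrt{a^2-s^2}/(\sigma(T-s^2))$. Cauchy's formula gives \eqref{block}.

Inserting \eqref{arcsine} and \eqref{block} into \eqref{H} at $z=1+p^2$ yields
\eqref{KL}. For $\rho_0\geq0$ this has the form \eqref{St}. By
Proposition~\ref{prop:MS}, $W$ is a positive solution.

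In the language of Muraki's monotone independence \cite{Mur}, the formula
$G(z)=H(\zeta(z))$ expresses the shifted mass spectrum as a monotone convolution
with the arcsine law.

\subsection{Analytic continuation of a positive solution}

Now let $W$ be any positive solution, with $\lambda\in\CC\setminus\{0\}$. After
adding a constant we may assume that $W(1)$ is real. Define
\[
a:=\max\{0,\,1-\min\supp\varrho\}\in[0,1].
\]
By \eqref{St}, $G$ is holomorphic on $\Omega:=\CC\setminus{]{-}\infty,a]}$ and
positive on $]a,\infty[$, and $\pm\Im G<0$ on $\CC_\pm$. The function
$w(z):=W(z^2)$ satisfies $w'(z)=zG(z)$. It therefore extends holomorphically to
$\Omega$, with $w(\bar z)=\overline{w(z)}$. The functions
\begin{align*}
P(X)&:=-P_0(X)-X^n\int\frac{\rho(dT)}{T^n(T-X)},&
Q(X)&:=Q_0(X)-X^n\int\frac{\rho(dT)\,W(T)}{T^n(T-X)}
\end{align*}
are holomorphic on $\CC\setminus[1,\infty[$, because $W(T)=O(T)$.

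\begin{lem}\label{lem:reflect}
For $z\in\CC\setminus\R$ we have
\begin{align}
w(z)^2+P(z^2)w(z)-Q(z^2)&=0, \label{quad}\\
w(z)+w(-z)&=-P(z^2), \label{lin}\\
G(z)+G(-z)&=-2P'(z^2). \label{linG}
\end{align}
\end{lem}

\begin{proof}
The function $W(X)=w(\sqrt X)$ is holomorphic on $\CC\setminus{]{-}\infty,1]}$.
For $X$ in a compact subset of this domain, $W[X,T]$ is bounded uniformly in
$T\geq1$. So both sides of \eqref{SD} are holomorphic there, and \eqref{SD}
persists. For non-real $X$ we can split the integral, which gives \eqref{quad} in
the first and fourth quadrants. As $z^2\notin[1,\infty[$ for $z\notin\R$, the
identity extends to $\CC_+$ and $\CC_-$.

Subtracting \eqref{quad} at $z$ and at $-z$ gives
\[
\big(w(z)-w(-z)\big)\big(w(z)+w(-z)+P(z^2)\big)=0\qquad\text{on }\CC_+ .
\]
The derivative of the first factor is $z(G(z)-G(-z))$, and
$\Im(G(z)-G(-z))<0$ on $\CC_+$. Hence it is the second factor which vanishes
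identically. This is \eqref{lin}, and its derivative is \eqref{linG}.
\end{proof}

The next lemma replaces the one-cut ansatz.

\begin{lem}\label{lem:glue}
There is a positive measure $h\neq0$ on $[0,\infty[$ such that
\begin{align}
G(z)=H(\zeta(z))\quad\text{on }\Omega,\qquad
H(\zeta):=\int\frac{h(ds)}{\zeta+s} .
\label{Hh}
\end{align}
Moreover $a<1$.
\end{lem}

\begin{proof}
For $a=0$ we have $\zeta=z$ and there is nothing to prove. Let $a>0$.

Let $-1<x<1$. The coefficients of \eqref{quad} are continuous at $z=x$. So $w$ is
bounded near $x$, and its cluster set at $x$ from within $\CC_+$ consists of roots
of the quadratic. This cluster set is connected, hence a single point $w_+(x)$.
Thus $w$ extends continuously from $\CC_+$ to $]{-}1,1[$. The limit from $\CC_-$
is $\overline{w_+(x)}$, and it is a root as well.

We claim that $\Im w_+(x)>0$ for $0<x<a$. Split $\varrho$ into its parts on
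$[0,1[$ and on $[1,\infty[$, and integrate $w'=zG$ from the base point $2$. The
second part contributes a function which is holomorphic near $x$ and real on the
real axis. The first part is a finite measure and contributes
\[
\int_{[0,1[}\varrho(dt)\Big(z-2+(1-t)\log\frac{z-1+t}{1+t}\Big).
\]
Its integrand has non-negative imaginary part on $\CC_+$. Fatou's lemma gives
\[
\Im w_+(x)\geq\pi\int_{[0,1-x[}(1-t)\,\varrho(dt)>0,
\]
where the last inequality holds by the definition of $a$.

So for $0<x<a$ the numbers $w_+(x)$ and $\overline{w_+(x)}$ are the two
\emph{different} roots of \eqref{quad}, and their sum is $-P(x^2)$. On the other
hand, \eqref{lin} at $z=-x+\ii0$ gives $w_+(-x)+\overline{w_+(x)}=-P(x^2)$.
Therefore
\begin{align}
w_+(-x)=w_+(x),\qquad 0\leq x<a .
\label{match}
\end{align}

The map $z\mapsto\zeta$ sends $\Omega$ conformally onto
$\CC\setminus({]{-}\infty,0]}\cup[-\ii a,\ii a])$. It maps $\CC_+$ into $\CC_+$
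and $]a,\infty[$ onto $]0,\infty[$. The two sides of a point $\ii\eta$ of the
slit, $0<\eta\leq a$, correspond to $z=\pm\sqrt{a^2-\eta^2}+\ii0$. By
\eqref{match} and its complex conjugate, $\hat w(\zeta):=w(z(\zeta))$ extends
continuously across the slit. By Morera's theorem it is holomorphic on
$\CC\setminus{]{-}\infty,0]}$.

Put $H(\zeta):=\hat w'(\zeta)/\zeta$. Since $d\zeta/dz=z/\zeta$, we have
$H(\zeta(z))=G(z)$. Thus $H>0$ on $]0,\infty[$ and $H(\infty)=0$. Also
$\Im H\leq0$ on $\CC_+$ off the slit, hence on all of $\CC_+$ by continuity. Now
(S) gives \eqref{Hh}.

Finally suppose $a=1$. Then $H(0+)=G(1)$. As $H$ is convex and strictly
decreasing, $G(1)-G(z)\geq|H'(1)|\sqrt{z^2-1}$ for $1<z\leq\sqrt2$. This
contradicts $W\in C^2([1,\infty[)$.
\end{proof}

\subsection{Identification of the density of states}

The function $\zeta(z)$ is odd on $\CC\setminus\R$. Insert \eqref{Hh} into
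\eqref{linG} and take $z$ imaginary. For $X<0$ we obtain
\begin{align}
-P'(X)=\int\frac{s\,h(ds)}{s^2+a^2-X}=\int_0^\infty\frac{M(T)\,dT}{(T-X)^2},
\qquad M(T):=\int_{\{s^2+a^2\leq T\}}s\,h(ds).
\label{M}
\end{align}
The function $M$ is non-negative and non-decreasing, and the integrals are finite.
Now $\frac{X^n}{T^n(T-X)}$ differs from $\frac1{T-X}$ by a polynomial in $X$ of
degree less than $n$. Differentiating \eqref{M} often enough therefore removes all
polynomials. For large $l$ we get
\[
\int\frac{\rho(dT)}{(T-X)^{l}}=\int\frac{M(T)\,dT}{(T-X)^{l}},\qquad X<0 .
\]
Write $(T-X)^{-l}=\frac1{(l-1)!}\int_0^\infty\tau^{l-1}e^{\tau X}e^{-\tau T}d\tau$
and use injectivity of the Laplace transform twice. The result is
\[
\lambda^2r(dT)=M(T)\,dT .
\]
Since $r\neq0$ is positive and $\lambda\neq0$, this forces $\lambda^2>0$. It also
shows that $r$ has a non-decreasing density, and \eqref{M} gives
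$\int r(T)T^{-2}dT<\infty$. Furthermore, $\rho'$ is the image of $s\,h(ds)$ under
$s\mapsto s^2+a^2$. This determines $h$ up to its atom $\rho_0:=h(\{0\})\geq0$. So
\eqref{Hh} is \eqref{H}, which equals \eqref{MS}. The proof of
Theorem~\ref{thm:class} is complete. \qed

\section{Normalisation and the critical coupling constant}

\subsection{General density of states}

The normalisation conditions of \cite[sec.~3]{GSW} are $W(1)=1$ together with one
of
\begin{align*}
(\mathrm N_1):&\quad G(1)=1,\quad \lim_{z\to\infty}zG(z)=1, &
(\mathrm N_2):&\quad G(1)=1,\quad G'(1)=-1 .
\end{align*}
The first is used for $D=4$, where the condition at infinity expresses
$Z=1$.\footnote{Let $W$ be a positive solution and $\int r(T)T^{-3/2}dT<\infty$.
By \eqref{H} the limit $A=\lim zG(z)$ is finite, so $W(X)\sim A\sqrt X$ and
$W[X,T]=O(1/(\sqrt X+\sqrt T))$. One subtraction then suffices in \eqref{SD}, with
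$P_0$ constant and $Q_0=X/Z+\text{const}$. Division by $X\to\infty$ gives
$A^2=1/Z$.} The second is used for $D=6$.

For non-decreasing $r$ and $k\in\{1,2\}$ define
\begin{align}
J_k(b):=\int\frac{r'(dT)}{\big(b+\sqrt{T-1+b^2}\big)^k},\qquad
\lambda_c^2:=\sup_{0<b<1}\frac{1-b^k}{J_k(b)} .
\label{lambdac}
\end{align}
We have $\lambda_c<\infty$ because $J_k(b)\geq J_k(1)>0$. We have $\lambda_c>0$ if
and only if $J_k$ is finite, that is, $\int r(T)T^{-1-k/2}dT<\infty$. The
following statement implies part (iii) of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:crit}
Let $\lambda\in\R\setminus\{0\}$ and let $r$ be non-decreasing. A positive
solution with normalisation $(\mathrm N_k)$ exists if and only if either
$|\lambda|<\lambda_c$, or $|\lambda|=\lambda_c$ and the supremum in
\eqref{lambdac} is attained. It is then unique. Its parameter $b\in{]0,1[}$ is the
largest zero of
\[
f(b):=1-b^k-\lambda^2J_k(b),
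\]
and $\rho_0=-b^kf'(b)/k$. The supremum is attained if $k=2$, and also if $k=1$ and
$\int r'(dT)/(T-1)=\infty$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:class} we only have to impose $(\mathrm N_k)$ on \eqref{H}.
Put
\[
F(\zeta):=\zeta H(\zeta)
=\rho_0+\int\rho'(dT)\Big(\frac1\sigma-\frac1{\zeta+\sigma}\Big).
\]
The condition $G(1)=1$ reads $F(b)=b$, that is,
\begin{align}
\rho_0=b\Big(1-\int\frac{\rho'(dT)}{\sigma(b+\sigma)}\Big).
\label{rho0}
\end{align}
Given this, the remaining condition is $F(\infty)-F(b)=1-b$ for $k=1$, and
$F'(b)=1-b^2$ for $k=2$. In both cases it says $f(b)=0$. In particular $J_k$ must
be finite, which we now assume.

Since $\partial\sigma/\partial b=b/\sigma$, we have
\[
f'(b)=-kb^{k-1}+k\int\frac{\rho'(dT)}{\sigma(b+\sigma)^k}.
\]
At a zero of $f$, \eqref{rho0} is equivalent to $\rho_0=-b^kf'(b)/k$. This is
immediate for $k=1$. For $k=2$ use
$\frac1{\sigma(b+\sigma)}=\frac1{(b+\sigma)^2}+\frac b{\sigma(b+\sigma)^2}$.
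Normalised positive solutions thus correspond bijectively to zeros
$b\in{]0,1]}$ of $f$ with $f'(b)\leq0$.

The derivative $f'$ is strictly decreasing, and $f(1)<0$. So $f$ has at most two
zeros. If it has any, then the largest one, and only that one, satisfies
$f'\leq0$. A zero exists if and only if $f(b)\geq0$ for some $b\in{]0,1[}$. This
is the stated condition on $\lambda$.

Suppose that the supremum is not attained. Then it is approached as $b\to0$. For
$\lambda=\lambda_c$ we thus have $f<0$ and $f(0+)=0$, whence $f'(0+)\leq0$. But
the formula for $f'$ gives $f'(0+)>0$ in the two cases listed.
\end{proof}

For $|\lambda|<\lambda_c$ the largest zero is simple, and it tends to $1$ as
$\lambda\to0$. The positive solution is therefore the perturbative one. It has
$\rho_0>0$, so the density in \eqref{KL} diverges like an inverse square root at
the edges of the shell. At $|\lambda|=\lambda_c$ we have $\rho_0=0$, and the
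density vanishes there like a square root.

\subsection{Linearly spaced eigenvalues in real dimension}

\begin{cor}\label{cor:D}
Let $e(x)=x$ and let $D>0$ be real. For $D<4$ and for $D\geq8$ there is no
positive solution with $\lambda\neq0$. For $4\leq D<8$ there is a unique
normalised positive solution for every real $\lambda$ with
$0<|\lambda|<\lambda_c$. Here $\lambda_c>0$ for $(\mathrm N_2)$, and also for
$(\mathrm N_1)$ if $D<6$.
\end{cor}

\begin{proof}
By \eqref{re}, $r$ is a positive multiple of $(s-1)^{D/2-1}/s$ with $s=\sqrt T$.
Its derivative has the sign of $(\frac D2-2)s+1$. So $r$ is non-decreasing if and
only if $D\geq4$. The integral $\int r(T)T^{-1-k/2}dT$ is finite if and only if
$D<4+2k$.
\end{proof}

For $D=4$ we have $r=1-T^{-1/2}$, and for $D=6$ we have
$r=(\sqrt T-1)^2/(4\sqrt T)$. The scattering density in \eqref{KL} is
$2\lambda^2r'((t-1)^2)$. It becomes $\lambda^2/(t-1)^3$ and
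$\lambda^2t(t-2)/(4(t-1)^3)$, in agreement with \cite[sec.~6]{GSW}. As a check of
the mass shell, \eqref{KL} gives for $D=4$ the central value
\[
\varrho(1)=\frac1{\pi a}\Big(1-\frac{\lambda^2}{1+b}
+\lambda^2\,\frac{2-3b+b^3}{3a^2}\Big).
\]
At $b=\frac23$, $\lambda=0.92552$ this is $0.2726$, the value tabulated there.
The critical couplings $\lambda_c\approx1.1203$ for $D=4$ and
$\lambda_c\approx2.3647$ for $D=6$ were computed in \cite{GSW}. By
Proposition~\ref{prop:crit} they bound the coupling of every normalised positive
solution.

\subsection{Other eigenvalue functions}

For a non-linear eigenvalue function $e$ the propagator is $G(1+2e(x))$ at
$x=p^2/2$. Reflection positivity then means that this is a Stieltjes function of
$x$.

\begin{cor}\label{cor:e}
Let $D\geq4$. Assume that the free propagator $1/(1+2e(x))$ is a Stieltjes
function, and that $\int_0^\infty y^{D/2-1}(1+2e(y))^{-4}dy<\infty$. Then $r$ is
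non-decreasing and $\lambda_c>0$ for $(\mathrm N_2)$. For all real $\lambda$ with
$0<|\lambda|\leq\lambda_c$, the propagator $G(1+2e(x))$ of the solution in
Proposition~\ref{prop:crit} is a Stieltjes function of $x$.
\end{cor}

\begin{proof}
As the reciprocal of a Stieltjes function, $1+2e$ is a complete Bernstein function
\cite[ch.~7]{SSV}. So $e$ is concave, and it extends holomorphically to
$\CC\setminus{]{-}\infty,0]}$. The integrability assumption gives
$e(\infty)=\infty$. In particular $e$ is not constant, so $e'>0$ and
$e(\CC_+)\subset\CC_+$. By concavity, each factor in
\[
\tfrac12\Gamma(\tfrac D2)\,r(T)=y^{D/2-2}\cdot\frac{y}{1+2e(y)}\cdot\frac1{e'(y)}
\]
is non-decreasing. The integrability assumption is $\int r(T)T^{-2}dT<\infty$.
Proposition~\ref{prop:crit} provides a positive solution, and $G(1+2e(x))$
satisfies the criterion (S).
\end{proof}

For every $D<4$ the conclusion fails for $e(x)=x$. Positivity is nevertheless
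possible in $D=2$ with other kinetic terms. For $1+2e(x)=(1+2x)^\alpha$ we get
$r\propto(1+2y)^{1-2\alpha}$, and the same proof applies if
$\frac14<\alpha\leq\frac12$.

\section{Schwinger $N$-point functions with $N\geq4$}\label{sec:higher}

\subsection{Topological sectors}

In this section $D\in\{2,4,6\}$, $e(x)=x$, $\lambda\in\R\setminus\{0\}$, and $W$
is given by \eqref{MS} with $0<a<1$. This includes all normalised positive
solutions. We take the higher correlation functions from
\cite[Prop.~3.1, Prop.~4.1, Thm.~4.2]{GSW}. When the indices on each of the $B$
boundary components coincide, the divided differences there become derivatives:
\begin{align}
G_{N_1,\dots,N_B}(\zeta_1,\dots,\zeta_B)
=\prod_{\beta=1}^B\frac{(4\lambda)^{N_\beta-1}}{(N_\beta-1)!}
\Big(\frac1{2\zeta_\beta}\frac{\partial}{\partial\zeta_\beta}\Big)^{N_\beta-1}
\mathcal G_B .
\label{GN}
\end{align}
Here $\mathcal G_1=W/(2\lambda)$ and, for $B=2$ and $B\geq3$ respectively,
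\begin{align*}
\mathcal G_2&=\frac{4\lambda^2}{\zeta_1\zeta_2(\zeta_1+\zeta_2)^2},&
\mathcal G_B&=\frac{d^{B-3}}{dt^{B-3}}\,
\frac{(-2\lambda)^{3B-4}}{R(t)^{B-2}\prod_\beta(\zeta_\beta^2-2t)^{3/2}}
\bigg|_{t=0}.
\end{align*}
Of the function $R$ we only need that it is holomorphic near $0$, independent of
the $\zeta_\beta$, and that $R(0)=\rho_0$. If $\rho_0=0$, only the sectors with
$B\leq2$ exist, and only these are considered.

A \emph{pattern} $\pi$ is a partition of $\{1,\dots,N\}$ into blocks
$A_1,\dots,A_B$ of even sizes $N_\beta$, together with signs $s_j=\pm1$ which sum
to zero in each block. We identify patterns which differ by the order of the
blocks or by reversing all signs in a block. With
$\zeta(p):=\sqrt{(1+p^2)^2-a^2}$ define the tempered distribution
\begin{align}
S_\pi(\xi_1,\dots,\xi_N):=\int\prod_{\beta=1}^B
\Big(d^Dp_\beta\;e^{\ii\sum_{j\in A_\beta}s_j\,p_\beta\cdot\xi_j}\Big)\,
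G_{N_1,\dots,N_B}\big(\zeta(p_1),\dots,\zeta(p_B)\big).
\end{align}
The connected Schwinger $N$-point function of the model is
$\sum_\pi c_\pi S_\pi$ with certain constants $c_\pi>0$ \cite[sec.~6]{GSW}.

\begin{thm}\label{thm:higher}
Let $N\geq4$ be even, and let $c_\pi$ be complex numbers, not all zero. Then
$\sum_\pi c_\pi S_\pi$ is not the connected $N$-point function of any family
$(S_n)_{n\geq0}$, $S_0=1$, of tempered, translation invariant and reflection
positive Schwinger functions. This holds even if equality is only required at
non-coinciding points.
\end{thm}

The other members of the family, including $S_2$, need not be related to the
model. The theorem also applies when only sectors with $N_1=\dots=N_B=2$ are kept.

\subsection{The singularity at the edge of the mass shell}

\begin{lem}\label{lem:edge}
Let the $N_\beta$ be even with sum $N\geq4$, and let
$\zeta_2,\dots,\zeta_B\geq b$. The function \eqref{GN} is holomorphic in
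$\Re\zeta_1>0$. For each $\delta>0$ it is bounded there for
$|\zeta_1|\geq\delta$, uniformly in $\zeta_2,\dots,\zeta_B$. There are $m\geq3$
and $C\neq0$ such that
\[
\lim_{\zeta_1\downarrow0}\zeta_1^m\,G_{N_1,\dots,N_B}
=C\prod_{\beta\geq2}\zeta_\beta^{-2N_\beta-1},
\]
and the convergence is bounded.
\end{lem}

\begin{proof}
Holomorphy and the bounds follow from the formulae, since
$|\zeta_1+\sigma|\geq\sigma$ and $|\zeta_1+\zeta_2|\geq b$. The operator
$\frac1{2\zeta}\partial_\zeta$ lowers an odd power of $\zeta$ by two, with a
non-zero coefficient. It creates no pole from a non-negative even power.

For $B=1$ it acts $N-2$ times on
$H=\rho_0\zeta^{-1}+h_0+h_1\zeta+\dots$, where
$h_1=-\frac32\int\rho(dT)\sigma^{-5}\neq0$. So $m=2N-3$ if $\rho_0\neq0$, and
$m=2N-5$ if $\rho_0=0$.

For $B\geq2$ the leading term of $\mathcal G_B$ at $\zeta_1=0$ is a non-zero
multiple of $\zeta_1^{3-2B}\prod_{\beta\geq2}\zeta_\beta^{-3}$. For $B\geq3$ it
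arises when all $t$-derivatives act on the factor containing $\zeta_1$. So
$m=2B+2N_1-5$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:higher}}

Assume that such a family exists, and let $S^c_N=\sum_\pi c_\pi S_\pi$ be its
connected $N$-point function. We write $\xi=(\xi^0,\vec\xi\,)$ and
$\hat g(p)=\int g(\xi)e^{\ii p\cdot\xi}d\xi$.

\medskip\noindent\emph{Step 1: the spectral measure.}
Let $g_j(\xi)=\chi_j(\xi^0)u_j(\vec\xi\,)$ with Schwartz functions $u_j$ and
non-zero functions $0\leq\chi_j\in C_c^\infty(\R)$. Let $\chi_1$ be supported at
negative times, and $\chi_2,\dots,\chi_N$ in successive disjoint intervals of
positive times. Put $g_1^{\tau,\vec y}(\xi)=g_1(\xi^0+\tau,\vec\xi-\vec y)$.

Temperedness, translation invariance and reflection positivity give a Hilbert
space on which time translations act as a self-adjoint contraction semigroup and
spatial translations as a commuting unitary group \cite[sec.~4.1]{OS}. For
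$I\subset\{2,\dots,N\}$, the number
$S_{1+|I|}(g_1^{\tau,\vec y}\otimes\bigotimes_{j\in I}g_j)$ is a matrix element of
these operators between fixed vectors. By the moment-cumulant formula, $S_N^c$ is
a finite linear combination of such terms, with coefficients independent of
$\tau,\vec y$. The spectral theorem therefore gives a finite complex measure
$\mathfrak m$ on $[0,\infty[\times\R^{D-1}$ with
\begin{align}
S^c_N(g_1^{\tau,\vec y}\otimes g_2\otimes\dots\otimes g_N)
=\int e^{-\tau E+\ii\vec p\cdot\vec y}\;\mathfrak m(dE,d\vec p\,),
\qquad\tau\geq0 .
\label{spec}
\end{align}

\medskip\noindent\emph{Step 2: isolating one pattern.}
Among the patterns with $c_\pi\neq0$ choose one with the largest $B$. Label it so
that $1\in A_1$ and $s_1=1$. Fix a unit vector $\vec n$ and a non-zero smooth
function $\varphi\geq0$ supported in $|\vec p\,|<\frac14$. Choose
\[
\hat u_j(\vec p\,)=\varphi(s_j\vec p-\beta\vec n)\qquad\text{for }j\in A_\beta .
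\]
Suppose that a pattern $\pi'$ with signs $s'_j$ contributes to \eqref{spec}. If
$i,j$ lie in one block of $\pi'$, then $s_i'\supp\hat u_i$ meets
$s'_j\supp\hat u_j$. This forces $i,j$ to lie in one block of $\pi$, with
$s_is_i'=s_js_j'$. So $\pi'$ refines $\pi$ with compatible signs. By maximality of
$B$ we get $\pi'=\pi$.

The left side of \eqref{spec} is thus
$c_\pi\int d\vec p\;e^{\ii\vec p\cdot\vec y}U(\vec p\,)K(\tau,\vec p\,)$, where
$U(\vec p\,)=\varphi(\vec p-\vec n)^{N_1}$ and
\begin{align*}
K(\tau,\vec p\,)&=\int dp^0\;e^{-\ii p^0\tau}\,\Psi(p^0)\,L(\zeta(p)),\qquad
\Psi(p^0)=\prod_{j\in A_1}\hat\chi_j(s_jp^0),\\
L(\zeta)&=\int\prod_{\beta\geq2}\Big(d^Dp_\beta\prod_{j\in A_\beta}
\hat g_j(s_jp_\beta)\Big)\,
G_{N_1,\dots,N_B}\big(\zeta,\zeta(p_2),\dots,\zeta(p_B)\big).
\end{align*}
By uniqueness of the Fourier transform in $\vec y$, every
$v\in C_c(\R^{D-1})$ satisfies
\begin{align}
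\int v(\vec p\,)\,e^{-\tau E}\,\mathfrak m(dE,d\vec p\,)
=c_\pi\int d\vec p\;v(\vec p\,)U(\vec p\,)K(\tau,\vec p\,),\qquad\tau\geq0 .
\label{marg}
\end{align}

Lemma~\ref{lem:edge} shows that $\zeta^mL(\zeta)$ has a limit $C_1$ as
$\zeta\downarrow0$. We claim that $C_1\neq0$. For $l>0$ the function
$\zeta(p)^{-l}=(p^2+1-a)^{-l/2}(p^2+1+a)^{-l/2}$ is a positive superposition of
Gaussians. So its Fourier transform in $p^0$ is strictly positive. Since
$\chi_j\geq0$ and $\varphi\geq0$, each integral
$\int d^Dp\;\zeta(p)^{-2N_\beta-1}\prod_{j\in A_\beta}\hat g_j(s_jp)$ is strictly
positive. This proves the claim.

\medskip\noindent\emph{Step 3: an upper bound from positivity.}
Let $\omega=\omega(\vec p\,):=\sqrt{\vec p^{\,2}+1-a}$. In the strip
$|\Im p^0|<\omega$ we have $\Re((p^0)^2+\omega^2)\geq\omega^2-(\Im p^0)^2>0$.
Hence
\[
\zeta(p)=\sqrt{(p^0)^2+\omega^2}\,\sqrt{(p^0)^2+\omega^2+2a}
\]
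is holomorphic there, with $\Re\zeta>0$ and $|\zeta|\geq\omega^2-(\Im p^0)^2$. The
entire function $\Psi$ decreases rapidly in horizontal strips. By
Lemma~\ref{lem:edge} we may shift the contour in $K$ to
$\Im p^0=-(\omega-\epsilon)$, for small $\epsilon>0$. This gives
\begin{align}
|K(\tau,\vec p\,)|\leq C_\epsilon\,e^{-(\omega-\epsilon)\tau},
\qquad\vec p\in\supp U .
\label{decay}
\end{align}

Let $E_0>0$, and let $v$ be supported in $\{\omega>E_0\}$. By \eqref{marg} and
\eqref{decay}, the measure
$\mathfrak m_v(dE):=\int v(\vec p\,)\,\mathfrak m(dE,d\vec p\,)$ has Laplace
transform $O(e^{-E_0\tau})$. Therefore
\[
\int\frac{\mathfrak m_v(dE)}{E-s}
=\int_0^\infty d\tau\;e^{s\tau}\int e^{-\tau E}\,\mathfrak m_v(dE)
\]
continues holomorphically from $\Re s<0$ to $\Re s<E_0$. By Stieltjes inversion,
$\mathfrak m_v$ vanishes on $[0,E_0[$. As $v$ and $E_0$ are arbitrary,
$\mathfrak m$ is concentrated on $\{E\geq\omega(\vec p\,)\}$.

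Now apply \eqref{marg} with $v=v_0e^{\tau\omega}$, where $v_0\in C_c$ equals $1$
on $\supp U$. It follows that
\begin{align}
I(\tau):=\int d\vec p\;U(\vec p\,)\,e^{\tau\omega}K(\tau,\vec p\,)
\quad\text{is bounded for }\tau\geq0 .
\label{bounded}
\end{align}

\medskip\noindent\emph{Step 4: the contradiction.}
Fourier inversion on the shifted contour gives
\[
\int_\R d\tau\;e^{(\omega-\epsilon)\tau}K(\tau,\vec p\,)
=2\pi\,\Psi(-\ii(\omega-\epsilon))\,L(\zeta_\epsilon),\qquad
\zeta_\epsilon^2=(2\omega\epsilon-\epsilon^2)(2\omega\epsilon-\epsilon^2+2a).
\]
The part $\tau<0$ of the integral is $O(1)$ as $\epsilon\downarrow0$, because $K$
is bounded. We have $\zeta_\epsilon^2\sim4a\omega\epsilon$ uniformly on $\supp U$.
Also $\Psi(-\ii\omega)>0$, because $\chi_j\geq0$. Consequently
\[
\lim_{\epsilon\downarrow0}\epsilon^{m/2}\int_0^\infty e^{-\epsilon\tau}I(\tau)\,d\tau
=2\pi C_1\int d\vec p\;\frac{U(\vec p\,)\,\Psi(-\ii\omega)}{(4a\omega)^{m/2}}
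\neq0 .
\]
But by \eqref{bounded} the $\tau$-integral is $O(1/\epsilon)$, and $m\geq3$. This
contradiction proves the theorem. \qed

\section{Summary and outlook}

The planar $\Phi^3$ model with $\lambda\neq0$ admits a reflection positive 2-point
function exactly when $\lambda$ is real and the density of states is
non-decreasing with $\int r(T)T^{-2}dT<\infty$. Positivity by itself selects the
Makeenko-Semenoff form. Together with the normalisation conditions it selects the
perturbative branch and the range of couplings. A cut-off or discrete density of
states never satisfies the criterion, so positivity appears only after both limits
are taken. Conversely, \eqref{KL} shows that every non-zero positive measure on
$[2,\infty[$ with $\int\varrho(dt)/t<\infty$ is the scattering part of a positive
solution for a suitable $\rho$.

By Theorem~\ref{thm:higher}, the only reflection positive theory obtained by
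reweighting the higher topological sectors of the Moyal model is the generalised
free field with mass spectrum \eqref{KL}.

All our statements concern the planar limit as defined by the Schwinger-Dyson
equations; we make no claim at finite $V$. For non-linear $e$,
Theorem~\ref{thm:main} characterises the Stieltjes property in the variable
$e(x)$. In the variable $x$ we have only the sufficient condition of
Corollary~\ref{cor:e}. It would be interesting to know exactly which kinetic terms
give a positive propagator in $D=2$.

\end{document}
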